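\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\TT}{\mathbb T}
\newcommand{\UT}{\mathbb U^{\mathbb T}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fx}{\mathfrak x}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{d_{\mathrm{mGP}}}
\newcommand{\dP}{d_{\mathrm{Pr}}}

\begin{document}

\title{A short proof of a corrected tightness criterion\\ for evolving genealogies}
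\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measure representation describes an evolving genealogy by colouring the ancestors at a given time and recording the mass of their descendants. The main theorem of Grieshammer (arXiv:1907.13506) asserts that tightness of these measure-valued processes in the weak atomic topology carries over to the genealogies. We show that the theorem is false as stated, and we give a short elementary proof of a corrected version.

The corrected theorem drops one of the original hypotheses and adds four. None of the four can be omitted, and two of them are necessary for tightness. In the setting of the original applications, with independent uniform colours and a one-point initial state, ordinary weak convergence to a continuous, purely atomic limit is enough.
\end{abstract}

\noindent{\bf Keywords:} Evolving genealogies, marked metric measure spaces, tightness, weak atomic topology, Fleming--Viot process.

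\smallskip
\noindent{\bf AMS 2010 Subject Classification:} Primary: 60B10, 60G07; Secondary: 60G57, 92D10.

\tableofcontents

\section{Introduction}

The genealogy of a population can be traced backward from a fixed time, as in Kingman's coalescent \cite{Kin}, or read off from a particle system such as the lookdown construction \cite{DK}. It can also be regarded as a process in its own right. In the framework of \cite{GPW09,GPW13,DGP11}, its state at time $t$ is a marked ultra-metric measure space $\U_t$. The distance of two individuals is the time since their most recent common ancestor, and the measure is used to sample individuals together with their types. A limit theorem for such processes usually begins with a proof of tightness.

Grieshammer \cite{G} proposed to reduce this step to a question about measures. Give the individuals alive at time $T$ colours in $[0,1]$, let the colours be inherited, and let $\X^T_h$ be the distribution of colours at time $T+h$. The main result of \cite{G}, Theorem 3.19, says roughly the following.
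\begin{itemize}
\item[] A sequence $\U^n$ is tight if its initial states are tight, the processes $\X^{n,T}$ are tight in the weak atomic topology with purely atomic limits, and one colour eventually takes over.
\end{itemize}

This statement is false. Take two families at initial distance $n$. Give them the masses $(1-\frac1n,\frac1n)$ before time $1$, then $(\frac12,\frac12)$ until time $2$, and $(1,0)$ afterwards. All hypotheses hold, but $\U^n_1$ has no convergent subsequence. Bounding the distances does not repair the statement. The proof in \cite{G} estimates the distance of two trees by a Prohorov distance for the \emph{genealogical} metric, whereas the hypothesis controls the Prohorov distance for the \emph{Euclidean} metric on colours. Mass can move back and forth between distant relatives of almost the same colour without being noticed.

We therefore prove a corrected criterion (Theorem~\ref{thm.main}) and show that each correction is needed (Proposition~\ref{prop.counter}). The proof rests on one observation.
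\begin{itemize}
\item[] During a short time window, almost all individuals descend from boundedly many recent ancestors. If the colours of these ancestors are separated, a small move of $\X^T$ is a small move of the tree.
\end{itemize}
Overlapping windows then give the modulus of continuity. At a fixed time, the same ancestors give an approximation by a finite tree. We use no result of \cite{G} in this proof, no family size decomposition, and no characterization of compactness in the Gromov-weak topology. For independent uniform colours the separation is automatic, and even the weak atomic topology can be dispensed with (Theorem~\ref{thm.iid}). As an application we recover the tightness statements for Moran models and for the finite system scheme in \cite{G}. The identification of limit points is not treated here.

Several ideas come from earlier work. Measure representations, and the comparison of a tree with its trunk along a grid of times, are from \cite{G}. The metric on a disjoint union in Lemma~\ref{lem.dist}(1) is of the kind used in \cite{Loe,G}. Compact containment was derived from counts of ancestors in \cite[Proposition 2.22]{GPW13}, and tightness at a fixed time from family sizes in \cite{Gfam}. Our separation condition is a two-time analogue of the condition of Ethier and Kurtz \cite[Theorem 2.12]{EK94}, and Lemma~\ref{lem.dust} is close to their Lemma 2.5. Lemma~\ref{lem.glue} is a form of the classical comparison of the moduli $w'$ and $w''$, see \cite[Section 12]{Bil}. We prove all three lemmas.

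\section{Marked metric measure spaces}\label{sec.mms}

Fix a compact metric space $(\TT,d_\TT)$ of marks. For a finite measure $\mu$ on $X\times\TT$, let $\tilde\mu$ be its marginal on $X$ and $|\mu|$ its total mass. The Prohorov distance $\dP(\mu,\mu')$ is the infimum of all $\eta>0$ such that
\[
\mu(B)\le\mu'(B^\eta)+\eta\quad\text{and}\quad\mu'(B)\le\mu(B^\eta)+\eta
\]
for all Borel sets $B$. Here $B^\eta$ is the open $\eta$-neighbourhood of $B$, and a product of metric spaces carries the sum of the metrics.

\begin{definition}
Let $(X,r)$ be a complete separable ultra-metric space and $\mu$ a finite measure on $X\times\TT$. We write $\fu=[X,r,\mu]$ for the class of this triple under isometries of the support of $\tilde\mu$ that preserve measure and marks, and $\UT$ for the set of all classes. If $r$ is only a pseudo-metric, we pass to the completed quotient.

The \emph{marked Gromov-weak topology} is given by weak convergence, for each $k$, of the image of $\mu^{\otimes k}$ under the map that records the mutual distances and the marks of $k$ points. In particular, the distance distribution
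\[
\nu^{\fu}:=\tilde\mu^{\otimes2}(r\in\cdot\,)
\]
is continuous in $\fu$. The \emph{marked Gromov--Prohorov distance} $\dG$ of two spaces is the infimum of the Prohorov distances of their measures, over isometric embeddings into a common metric space.
\end{definition}

The metric $\dG$ is complete and separable on $\UT$ and induces the marked Gromov-weak topology. This is \cite[Theorem 2 and Proposition 3.7]{DGP11}; see \cite[Section 1.2]{KL} for finite measures and \cite[Lemma 2.3]{GPW13} for closedness of the ultra-metric spaces.

For a c\`adl\`ag path $x$ in a metric space $E$, the modulus $w'(x,\theta,L)$ is the infimum, over all partitions $0=t_0<\dots<t_{k-1}<L\le t_k$ with gaps larger than $\theta$, of the largest oscillation of $x$ on a \emph{cell} $[t_{i-1},t_i)$. We need three textbook facts about $D([0,\infty),E)$, see \cite[Sections 3.6 and 3.7]{EK86}. In the first and the third, $E$ is complete and separable.
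\begin{itemize}
\item[(S1)] If $A$ is a compact set of paths and $L>0$, then the values $x_t$ with $x\in A$ and $t\le L$ lie in a compact set, and $\sup_{x\in A}w'(x,\theta,L)\to0$ as $\theta\downarrow0$.
\item[(S2)] If $x^m\to x$ and $h_m\to h>0$, then every subsequence of $(x^m_{h_m})$ or $(x^m_{h_m-})$ has a further subsequence converging to $x_h$ or to $x_{h-}$.
\item[(S3)] A sequence of c\`adl\`ag processes $Y^n$ is tight if and only if the following holds for all $t\ge0$ and $L,\eps>0$. There is a compact $\Gamma\subset E$ with $\liminf_nP(Y^n_t\in\Gamma^\eps)\ge1-\eps$, and
$\lim_{\theta\downarrow0}\limsup_nP(w'(Y^n,\theta,L)\ge\eps)=0$.
\end{itemize}

\section{Main results: Tightness from a measure representation}\label{sec.main}

We first recall the notions of \cite{G}. Let $\M$ be the set of finite measures on $[0,1]\times\TT$. Points of $[0,1]$ are called \emph{colours}, and $\dP$ on $\M$ always refers to the Euclidean distance of colours. Atoms of $\mu\in\M$ are understood as atoms of $\tilde\mu$. The \emph{weak atomic topology} \cite{EK94} is induced by the metric
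\[
\dP(\mu,\mu')+\dP\big(\tilde\mu^*,(\tilde\mu')^*\big),\qquad\text{where }\tilde\mu^*:=\sum_y\tilde\mu(\{y\})^2\delta_y .
\]

\begin{definition}\label{def.rep}
The \emph{$h$-trunk} of $\fu=[X,r,\mu]$ is $\Phi^h(\fu):=[X,(r-h)^+,\mu]$. A c\`adl\`ag path $(\fu_t)_{t\ge0}$ in $\UT$ is an \emph{evolving genealogy} if, for all $T\ge0$ and $0\le h'\le h$, the support of $\Phi^h(\fu_{T+h})$ embeds isometrically into that of $\Phi^{h'}(\fu_{T+h'})$.

Let $\fx$ be a path in $\M$ that is c\`adl\`ag in the weak atomic topology, is purely atomic at positive times, and has non-increasing supports of $\tilde\fx_h$. It \emph{represents} the genealogy at time $T$ if there is a pseudo-metric $r_T$ on $[0,1]$ with
\begin{equation}\label{eq.rep}
\Phi^h(\fu_{T+h})=\big[[0,1],r_T,\fx_h\big]\qquad\text{for all }h\ge0.
\end{equation}
Let $\U$ be a random evolving genealogy. A family $\{\X^T:T\ge0\}$ is a \emph{weak measure representation} of $\U$ if, for each $T$ in a dense set $Q\subset[0,\infty)$, the process $\X^T$ has the law of a process that is defined together with $\U$ and almost surely represents it at time $T$.
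\end{definition}

In \cite{G}, $r_T$ is a metric. Our counterexamples respect this, and our theorems allow pseudo-metrics. From now on, $\U^n$ is a sequence of evolving genealogies with weak measure representations $\{\X^{n,T}\}$ for a common set $Q$. Theorem 3.19 of \cite{G} claims that $(\U^n)$ is tight in $D([0,\infty),\UT)$ under the following conditions.
\begin{itemize}
\item[(i)] $(\U^n_0)$ is tight.
\item[(ii)] For all $T\ge0$ and $\eps>0$ there is a set $A$ of paths that are purely atomic at all positive times, compact in $D([0,\infty),\M)$ for the weak atomic topology, with $\limsup_nP(\X^{n,T}\notin A)\le\eps$.
\item[(iii)] For all $T\ge0$ and $\eps>0$ there is an $H\ge0$ with
\[
\limsup_{n\to\infty}P\Big(|\X^{n,T}_H|^2-\sum_y\tilde\X^{n,T}_H(\{y\})^2\ge\eps\Big)\le\eps .
\]
\end{itemize}

For a path $\fx$, a window $[\delta,H]\subset(0,\infty)$ and $a>0$, the set of \emph{heavy colours} is
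\[
F_a(\fx):=\Big\{y\in[0,1]:\ \sup_{h\in[\delta,H]}\tilde\fx_h(\{y\})>a\Big\}.
\]
A set is \emph{$\eta$-separated} if its distinct points have Euclidean distance at least $\eta$.

\begin{theorem}\label{thm.main}
Assume (i), (ii) and the following two conditions.
\begin{itemize}
\item[(a)] The sets $A$ in (ii) can be chosen so that the left limits of their paths are purely atomic as well.
\item[(b)] For every $T$, every window $[\delta,H]$ and every $a>0$,
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}P\big(F_a(\X^{n,T})\text{ is not $\eta$-separated}\big)=0 .
\]
\end{itemize}
Then $(\U^n)$ is tight if and only if, for all $t,\eps>0$,
\begin{itemize}
\item[(c)] $\displaystyle\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\Big(\sup_{s\le\delta}\dG(\U^n_s,\U^n_0)>\eps\Big)=0$,
\item[(d)] $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}P\big(\nu^{\U^n_t}((R,\infty))>\eps\big)=0$.
\end{itemize}
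\end{theorem}

\begin{remark}
Condition (iii) is not needed. If $r_T$ is a metric, the quantity in (iii) equals $\nu^{\U^n_{T+H}}((H,\infty))$. Thus (d) is what (iii) becomes when the time of observation, rather than the time of colouring, is held fixed. The hypotheses on $\X^{n,T}$ are used only for $T\in Q$.
\end{remark}

\begin{proposition}\label{prop.counter}
For each of the conditions (a)--(d) there is a sequence of deterministic evolving genealogies, without marks and of total mass one, that satisfies (i)--(iii) and the other three conditions, but is not tight. In particular, Theorem 3.19 of \cite{G} is false as stated.
\end{proposition}

The added conditions are easy to meet. We say that the \emph{colouring is independent} if, for all $n$ and $T$,
\[
\tilde\X^{n,T}_h=\sum_{i\ge1}p_i(h)\,\delta_{V_i},\qquad h>0,
\]
where the $V_i$ are independent and uniform on $[0,1]$, and independent of the right-continuous mass processes $(p_i)_{i\ge1}$. The Moran models in \cite{G} are coloured in this way.

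\begin{theorem}\label{thm.iid}
Suppose that the colouring is independent.
\begin{itemize}
\item[(1)] Condition (ii) implies (b).
\item[(2)] In Theorem~\ref{thm.main}, conditions (ii), (a) and (b) can together be replaced by the following one.
\begin{itemize}
\item[(ii$'$)] For every $T$, the processes $\X^{n,T}$ converge in law in $D([0,\infty),\M)$ for the \emph{weak} topology, and almost surely all values and left limits of the limit at positive times are purely atomic.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop.init}
Let $\Delta_n$ be the diameter of the support of $\U^n_0$. If $(\Delta_n)$ is tight, then (d) holds. If $\Delta_n\to0$ in probability, $0\in Q$, and (ii) or (ii$'$) holds, then (c) holds as well.
\end{proposition}

Combining these results gives the criterion in the form in which it is applied.

\begin{corollary}\label{cor}
Suppose that the $\U^n_0$ are one-point spaces with tight total masses, that $0\in Q$, and that the colouring is independent. If each $\X^{n,T}$ converges in law, for the weak topology, to a continuous process that is almost surely purely atomic at all positive times, then $(\U^n)$ is tight.
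\end{corollary}

\section{Application -- Genealogies of spatial populations}\label{sec.app}

Let $G$ be a finite abelian group. In the interacting Moran model, $K|G|$ individuals perform independent random walks on $G$, started from independent uniform positions. Each pair at the same site resamples at rate $\gamma$: one of the two, chosen at random, is replaced by an offspring of the other. Let $r_t(i,j)$ be the minimum of $t$ and the time since the most recent common ancestor of $i$ and $j$. Mark each individual by its site, and let the individuals at a site share unit mass equally. This defines a process $\U^{G,K}$ in $\mathbb U^G$.

Give the individuals at time $T$ independent uniform colours, and let $\X^{G,K,T}_h$ be the resulting measure on colours and sites at time $T+h$. We take from the theory of measure-valued processes the same two classical facts as \cite[Section 6.2]{G}, but only for the weak topology; see \cite{DGV}.
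\begin{itemize}
\item[(M1)] As $K\to\infty$, $\X^{G,K,T}$ converges in law to the system $\X^G$ of interacting Fleming--Viot processes started from Lebesgue measure at each site. This limit is continuous and almost surely purely atomic at all positive times.
\item[(M2)] Let $G_N=\mathbb Z^d/2N\mathbb Z^d$, $d\ge3$. Let migration on $G_N$ be induced by a random walk on $\mathbb Z^d$ with finite moments of order $d+2$, whose symmetrization is irreducible and transient. Then $\big(|G_N|^{-1}\tilde\X^{G_N}_{h|G_N|}\big)_{h\ge0}$ converges in law to a non-spatial Fleming--Viot process without mutation.
\end{itemize}
Let $\Sigma_N$ be the map on paths that forgets the marks, speeds up time by the factor $|G_N|$, and divides distances and masses by $|G_N|$.

\begin{theorem}\label{thm.app}
For fixed $G$, the sequence $(\U^{G,K})_K$ is tight. In the setting of (M2), if $\U^N$ is any limit point in law of $(\U^{G_N,K})_K$, then $(\Sigma_N\U^N)_N$ is tight.
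\end{theorem}

These are the tightness assertions in Theorems 4.7 and 4.10 of \cite{G}.

\section{Proofs of the main results}

All hypotheses concern the law of $\X^{n,T}$ for one $T$ at a time. We may therefore assume that $\X^{n,T}$ itself represents $\U^n$ at time $T\in Q$. The events below are built from projections of Borel sets, so they are measurable once the probability spaces are completed.

\subsection{Preparations}

\begin{lemma}\label{lem.dist}
\begin{itemize}
\item[(1)] $\dG(\fu,\Phi^h(\fu))\le h$ for all $\fu\in\UT$ and $h\ge0$.
\item[(2)] Let $\mu,\mu'\in\M$ be purely atomic, let $0<\eta\le\eps$, and let $F$ be $\eta$-separated. Suppose that $\tilde\mu(F^c)\le\eps$, $\tilde\mu'(F^c)\le\eps$ and $\dP(\mu,\mu')<\eta$. Then, for every pseudo-metric $r$,
\[
\dG\big([[0,1],r,\mu],[[0,1],r,\mu']\big)\le3\eps .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\fu=[X,r,\mu]$ and $r'=(r-h)^+$. On two copies of $X$, use $r$ on the first, $r'$ on the second, and $r'+h$ between them. This is a pseudo-metric, because $r'$ is one and $r'\le r\le r'+h$. Every point has distance $h$ from its copy, which gives the claim.

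(2) For a Borel set $B$, put $C=B\cap(F\times\TT)$. With Euclidean neighbourhoods,
\[
\mu(B)\le\mu(C)+\eps\le\mu'(C^\eta)+2\eps\le\mu'\big(C^\eta\cap(F\times\TT)\big)+3\eps .
\]
Since $F$ is $\eta$-separated, a point of $C^\eta\cap(F\times\TT)$ has the same colour as a point of $C$ whose mark is within $\eta$. It therefore lies in the $\eta$-neighbourhood of $B$ for $r+d_\TT$. The same holds with $\mu$ and $\mu'$ exchanged.
\end{proof}

\begin{lemma}\label{lem.glue}
Let $x$ be a c\`adl\`ag path. Suppose that, for each $s\in[0,L]$, the interval $[s,s+\theta)$ can be cut into at most two intervals of the form $[\cdot,\cdot)$ on which $x$ oscillates by at most $\beta$, and that no cut is needed for $s=0$. Then $w'(x,\theta/3,L)\le3\beta$.
\end{lemma}

\begin{proof}
Call a time \emph{big} if $x$ jumps there by more than $\beta$. A big time in $(s,s+\theta)$ must be the cut point. So this interval contains at most one big time, and none if $s=0$. Put $t_0=0$. As long as $t_i<L$, let $t_{i+1}$ be the big time in $(t_i,t_i+\theta)$ if there is one, and $t_i+\theta/2$ otherwise. Whether $t_i$ is zero, big, or equal to $t_{i-1}+\theta/2$, there is no big time in $(t_i,t_i+\theta/2)$. Hence all gaps are at least $\theta/2$. Each cell $[t_i,t_{i+1})$ lies in $[t_i,t_i+\theta)$ and has no big time in its interior, so the oscillation on it is at most $3\beta$.
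\end{proof}

Let $\ell_a(\mu):=\tilde\mu\big(\{y:\tilde\mu(\{y\})\le a\}\big)$ be the mass outside the atoms heavier than $a$.

\begin{lemma}\label{lem.dust}
Condition (ii) implies that, for all $T$ and all $H,\eta>0$,
\begin{equation}\label{eq.weak}
\begin{split}
&\lim_{M\to\infty}\limsup_{n\to\infty}P\Big(\sup_{h\le H}|\X^{n,T}_h|>M\Big)=0,\\
&\lim_{\theta\downarrow0}\limsup_{n\to\infty}P\big(w'(\X^{n,T},\theta,H)\ge\eta\big)=0,
\end{split}
\end{equation}
where $w'$ refers to $\dP$. Together with (a), it implies that, for all $T$, all windows $[\delta,H]$ and all $\eps>0$,
\begin{equation}\label{eq.dust}
\lim_{a\downarrow0}\limsup_{n\to\infty}P\Big(\sup_{h\in[\delta,H]}\ell_a(\X^{n,T}_h)>\eps\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The sets $A$ are also compact for the weak topology, so (S1) gives \eqref{eq.weak}. For \eqref{eq.dust} we show that $\ell_a(\fx_h)\to0$ uniformly in $\fx\in A$ and $h\in[\delta,H]$. Otherwise there are $\eps>0$, $\fx^m\in A$ and $h_m\in[\delta,H]$ with $\ell_{1/m}(\fx^m_{h_m})>\eps$. By (S2) and (a), the measures $\mu_m=\tilde\fx^m_{h_m}$ converge along a subsequence, in the weak atomic topology, to a purely atomic $\mu$.

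Choose disjoint intervals $J_1,\dots,J_k$ with $\mu$-null boundaries around the largest atoms of $\mu$. The largest atom of $\mu_m$ in $J_i$ has mass at least
\[
\frac{\mu_m^*(J_i)}{\mu_m(J_i)}\longrightarrow\frac{\mu^*(J_i)}{\mu(J_i)}>0 .
\]
If we take enough atoms and short enough intervals, these limits add up to more than $|\mu|-\eps$. Since $|\mu_m|\to|\mu|$, we get $\ell_{1/m}(\fx^m_{h_m})<\eps$ for large $m$ in the subsequence, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.proof}

Suppose that $(\U^n)$ is tight. Then (c) follows from (S3), because the first cell of a partition contains $[0,\theta]$. By (S1) each sequence $(\U^n_t)_n$ is tight, and (d) follows from the continuity of $\fu\mapsto\nu^\fu$ and Prohorov's theorem.

For the converse we check the two conditions in (S3). We use (ii) and (a) only through \eqref{eq.weak} and \eqref{eq.dust}.

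\medskip\noindent{\bf Fixed times.} The case $t=0$ is (i). Let $t,\eps>0$, and pick $T\in Q$ with $h:=t-T\in(0,\eps)$. By \eqref{eq.dust}, \eqref{eq.weak} and (d), we can choose $a$, then $M$ and $R$, such that for large $n$, with probability at least $1-\eps$,
\[
\ell_a(\X^{n,T}_h)\le\eps,\qquad|\X^{n,T}_h|\le M,\qquad\nu^{\U^n_t}((R,\infty))\le a^2 .
\]
On this event, $\X^{n,T}_h$ has at most $k:=\lceil M/a\rceil$ atoms heavier than $a$. Any two of them have $r_T$-distance at most $R$, since otherwise they would contribute more than $a^2$ to $\nu^{\U^n_t}((R,\infty))$. Delete all other atoms. By \eqref{eq.rep} and Lemma~\ref{lem.dist}(1), $\U^n_t$ is within $h+\eps<2\eps$ of the set $\Gamma$ of spaces with at most $k$ points, diameter at most $R$ and mass at most $M$.

The set $\Gamma$ is compact. Indeed, it is a continuous image of the compact set of pairs that consist of a pseudo-ultra-metric on $\{1,\dots,k\}$ bounded by $R$ and a measure on $\{1,\dots,k\}\times\TT$ of mass at most $M$.

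\medskip\noindent{\bf The modulus.} Fix $L,\beta>0$. By (c) there is an $\eps\in(0,\beta/11]$ such that, for large $n$, with probability at least $1-\beta$ the path $\U^n$ oscillates by at most $\beta$ on $[0,3\eps]$.

Pick $T_j\in Q\cap[j\eps,(j+1)\eps)$ for the integers $0\le j\le L/\eps$, and use the window $[\delta,H]=[\eps,4\eps]$. By \eqref{eq.dust}, (b) and \eqref{eq.weak}, we can choose $a$, then $\eta\le\eps$, then $\theta\le\eps$, such that for large $n$, with probability at least $1-\beta$, each of the finitely many paths $\fx=\X^{n,T_j}$ satisfies
\[
\sup_{h\in[\eps,4\eps]}\ell_a(\fx_h)\le\eps,\qquad F_a(\fx)\text{ is $\eta$-separated},\qquad w'(\fx,\theta,4\eps)<\eta .
\]
The first property gives $\tilde\fx_h(F_a(\fx)^c)\le\eps$ throughout the window. The third gives a partition with gaps larger than $\theta$, on whose cells $\fx$ oscillates by less than $\eta$. If $h,h'\in[\eps,4\eps)$ lie in the same cell, then \eqref{eq.rep} and both parts of Lemma~\ref{lem.dist} yield
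\[
\dG\big(\U^n_{T_j+h},\U^n_{T_j+h'}\big)\le h+3\eps+h'\le11\eps\le\beta .
\]

Now let $s\in[0,L]$. If $s<2\eps$, then $[s,s+\theta)\subset[0,3\eps]$. Otherwise $s\in[(j+2)\eps,(j+3)\eps)$ for some $j$. Then $[s,s+\theta)$ lies in $T_j+[\eps,4\eps)$ and meets at most two of the shifted cells. So Lemma~\ref{lem.glue} applies, and for large $n$
\[
P\big(w'(\U^n,\theta/3,L)>3\beta\big)\le2\beta .
\]
Since $\beta$ is arbitrary, the proof is complete.\qed

\subsection{Proof of Proposition \ref{prop.counter}}

All four examples consist of families that never branch. Take a finite ultra-metric space $(I,\rho)$ and distinct colours $v_i$, $i\in I$. Let $p(t)$ be a right-continuous step function with values in the probability vectors on $I$, strictly positive for $t<2$ and equal to $(1,0,\dots,0)$ for $t\ge2$. Put
\[
\fu_t=\big[I,\ \rho(i,j)+t\,1_{i\ne j},\ p(t)\big],\qquad\fx^T_h=\sum_{i\in I}p_i(T+h)\,\delta_{v_i}.
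\]
Then $\Phi^h(\fu_{T+h})=[I,\rho+T1_{i\ne j},p(T+h)]$. Hence $\fu$ is an evolving genealogy, and $\fx^T$ represents it at time $T$ with the metric $r_T(v_i,v_j)=\rho(i,j)+T1_{i\ne j}$. The rest of $[0,1]$ carries no mass, so the extension of $r_T$ to it is irrelevant. Condition (iii) holds with $H=2$.

In each example, with $n\ge3$, the spaces $\fu^n_0$ converge, so (i) holds. Also, $\fx^{n,0}$ converges uniformly, in the weak atomic metric, to a c\`adl\`ag path with purely atomic values. The same is then true of the shifts $\fx^{n,T}$, and (ii) holds with $A$ consisting of the sequence and its limit. We note three further facts. Condition (a) holds if the limit is a step function with finitely many steps. Condition (c) holds if $p$ is constant on $[0,1)$, by Lemma~\ref{lem.dist}(1). Condition (d) holds if $\rho$ is bounded in $n$.

\medskip\noindent{\bf Without (d): distances escape.} Let $I=\{1,2\}$, $\rho(1,2)=n$ and $v=(1,0)$. Let $p=(1-\frac1n,\frac1n)$ on $[0,1)$ and $p=(\frac12,\frac12)$ on $[1,2)$. Then $\fu^n_0$ converges to a point, and (a)--(c) hold. But $\nu^{\fu^n_1}$ has mass $\frac12$ at $n+1$, so the sequence is not tight.

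\medskip\noindent{\bf Without (b): colours collide.} Let $I=\{1,2,3\}$ and
\[
\rho(1,2)=1,\qquad\rho(1,3)=\rho(2,3)=2,\qquad v=\big(1,0,\tfrac1n\big).
\]
For $t<2$ let $p(t)=(\frac12,\frac12-\frac1n,\frac1n)$, except that the last two entries are exchanged when $t$ lies in a set $S_n$. Both vectors give measures that converge to $\frac12(\delta_0+\delta_1)$ in the weak atomic topology, whatever $S_n$ is. On the other hand, the continuous function $f(\fu)=\int(s\wedge4)\,\nu^\fu(ds)$ satisfies
\[
f(\fu^n_t)=\tfrac12\big(1+t+1_{S_n}(t)\big)+O(1/n),\qquad t<2 .
\]
Take $S_n=\{t\in[1,2):\lfloor nt\rfloor\text{ is odd}\}$. Then (a), (c) and (d) hold. But $f(\fu^n)$ has jumps of size close to $\frac12$ at spacing $1/n$, so the sequence is not tight by (S1).

\medskip\noindent{\bf Without (c): a jump approaches time zero.} In the previous example take $S_n=[\frac1n,2)$ instead. For $n>\max(1/\delta,1/a)$ all heavy colours lie in $\{\frac1n,1\}$, so (b) holds, as do (a) and (d). But $f(\fu^n)$ jumps by about $\frac12$ at time $1/n$, which again contradicts (S1).

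\medskip\noindent{\bf Without (a): a left limit is diffuse.} Let $I=\{1,\dots,n\}$ and $\rho=1_{i\ne j}$, and let $(v_i)$ be a fixed equidistributed sequence of distinct points. Write $\pi_k$ for the uniform distribution on $\{1,\dots,k\}$, and put
\[
p(t)=\big(1-\tfrac1n\big)\pi_{k(t)\wedge n}+\tfrac1n\pi_n,\qquad k(t)=\lfloor2/(2-t)\rfloor,\qquad t<2 .
\]
The measures $\lambda_k=\frac1k\sum_{i\le k}\delta_{v_i}$ converge to Lebesgue measure in the weak atomic topology. Hence $\fx^{n,0}$ converges uniformly to the path that equals $\lambda_{k(t)}$ for $t<2$ and $\delta_{v_1}$ afterwards. This path is c\`adl\`ag, and all its values are purely atomic. Since $p_i\le1/i$, condition (b) holds, as do (c) and (d).

Shortly before time $2$, however, $\fu^n_t$ is uniform on $n$ points at mutual distance at least $1$, so $\nu^{\fu^n_t}([0,1))=1/n$. These spaces have no limit point, since $\nu^\fu([0,1))>0$ for every separable space $\fu$ of mass one. By (S1) the sequence is not tight.\qed

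\subsection{Proof of Theorem \ref{thm.iid}}

Each of (ii) and (ii$'$) implies \eqref{eq.weak}. In view of Section~\ref{sec.proof}, it suffices to derive (b) from \eqref{eq.weak}, and \eqref{eq.dust} from (ii$'$). Fix $T$, a window $[\delta,H]$ and $\beta>0$, and write $\X=\X^{n,T}$. In both arguments we condition on the masses $p=(p_i)$. Indices and times chosen from $p$ are then independent of the colours.

\medskip\noindent{\bf Proof of (b).} Let $Z$ be the number of indices $i$ with $\sup_{[\delta,H]}p_i>a$. We show that $Z$ is tight. Using \eqref{eq.weak}, choose $M$, then an integer $m>4M/a$, then $\eta<a/2$ with $2m^2\eta\le\beta$, and finally $\theta$, such that the event
\[
E=\Big\{\sup_{h\le H}|\X_h|\le M,\ w'(\X,\theta,H+1)<\eta\Big\}
\]
has probability at least $1-\beta$ for large $n$.

Condition on $p$, and suppose that $Z\ge z:=m\lceil H/\theta\rceil$. By the pigeonhole principle there are $m$ indices $i$, and times $h_i\in[\delta,H]$ in one interval of length $\theta$, with $p_i(h_i)>a$. Their colours are $2\eta$-separated, except with conditional probability at most $2m^2\eta\le\beta$. If they are separated, then $E$ cannot occur. Indeed, on $E$ at least $m/2$ of the times $h_i$ lie in one cell on which $\X$ oscillates by less than $\eta$. If $h$ is one of these times, then for all these indices
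\[
\tilde\X_h\big((V_i-\eta,V_i+\eta)\big)\ge a-\eta>a/2 .
\]
The intervals are disjoint, so $|\X_h|>ma/4>M$.

It follows that $P(Z\ge z)\le2\beta$ for large $n$. Given $p$, the set $F_a(\X)$ consists of $Z$ independent uniform points. So it fails to be $\eta'$-separated with probability at most $2\beta+z^2\eta'$. Let $\eta'\downarrow0$ and then $\beta\downarrow0$.

\medskip\noindent{\bf Proof of \eqref{eq.dust}.} List as $O_1,O_2,\dots$ those finite unions of open intervals with rational endpoints that have Lebesgue measure at most $\frac12$. For $\eps>0$, the sets
\[
W_k=\big\{\mu\in\M:\ \tilde\mu([0,1]\setminus O_j)<\eps\text{ for some }j\le k\big\}
\]
are weakly open and increase in $k$. Their union contains every purely atomic measure. Let $B_k$ be the set of paths whose values and left limits on $[\delta,H]$ all lie in $W_k$. It is open by (S2). The values and left limits of one path on $[\delta,H]$ form a compact set, so the limit in (ii$'$) almost surely lies in some $B_k$. By the Portmanteau theorem there is a $k$ with $P(\X\notin B_k)\le\beta$ for large $n$.

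Condition on $p$, and suppose that $q:=\sum_{i:\,p_i(h)\le a}p_i(h)>4\eps$ for some $h\in[\delta,H]$. Fix such an $h$. Each variable
\[
Y_j=\sum_{i:\,p_i(h)\le a}p_i(h)\,1_{V_i\notin O_j}
\]
has conditional mean at least $q/2$ and variance at most $aq$. If $\X\in B_k$, then $Y_j<\eps<q/4$ for some $j\le k$. By Chebyshev's inequality this has conditional probability at most $16ka/q\le4ka/\eps$. Hence, for large $n$,
\[
P\Big(\sup_{h\in[\delta,H]}\ell_a(\X_h)>4\eps\Big)\le\beta+4ka/\eps .
\]
Let $a\downarrow0$ and then $\beta\downarrow0$.\qed

\subsection{Proof of Proposition \ref{prop.init} and Corollary \ref{cor}}

The support of $\Phi^t(\U^n_t)$ embeds into that of $\U^n_0$. So $\U^n_t$ has diameter at most $t+\Delta_n$, which gives (d). By Lemma~\ref{lem.dist}(1), $\U^n_t$ is then within $t+\Delta_n$ of the one-point space with the same measure on marks. By \eqref{eq.rep}, this measure is the mark marginal of $\X^{n,0}_t$. Therefore
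\[
\dG(\U^n_t,\U^n_0)\le t+2\Delta_n+\dP(\X^{n,0}_t,\X^{n,0}_0).
\]
If $w'(\X^{n,0},\theta,1)<\eta$, the last term is less than $\eta$ for all $t\le\theta$. So (c) follows from \eqref{eq.weak}.

In the corollary, (i) holds because $\TT$ is compact, (ii$'$) holds by assumption, and (c) and (d) hold because $\Delta_n=0$. Now apply Theorem~\ref{thm.iid}(2).\qed

\section{Proof of the application}

\begin{proof}[Proof of Theorem \ref{thm.app}]
Let $\alpha(i)$ be the ancestor at time $T$ of the individual $i$ alive at time $T+h$. Then
\[
\big(r_{T+h}(i,j)-h\big)^+=r_T(\alpha(i),\alpha(j)),
\]
and the set of these ancestors decreases in $h$. Hence $\U^{G,K}$ is an evolving genealogy, and $\X^{G,K,T}$ represents it at every time $T\ge0$, with independent colouring. The initial state is a point of mass at most $|G|$. The first assertion now follows from (M1) and Corollary~\ref{cor}.

The map $\Sigma_N$ is continuous. The process $\Sigma_N\U^{G_N,K}$ is again an evolving genealogy started from a point, now of mass at most one. At time $T$ it is represented, with independent colouring, by
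\[
\mathcal Y^{N,K,T}_h:=|G_N|^{-1}\,\tilde\X^{G_N,K,T|G_N|}_{h|G_N|}.
\]
The law of this process does not depend on $T$, because the locations are stationary. By (M1) and the choice of $\U^N$, we can pick $K_N$ with two properties. First, the laws of $\Sigma_N\U^{G_N,K_N}$ and $\Sigma_N\U^N$ are at Prohorov distance at most $1/N$. Second, the same holds for the laws of $\mathcal Y^{N,K_N,T}$ and of the $N$th process in (M2).

By (M2), $\mathcal Y^{N,K_N,T}$ converges to a Fleming--Viot process, which is continuous and purely atomic at positive times. By Corollary~\ref{cor}, $(\Sigma_N\U^{G_N,K_N})_N$ is tight, and hence so is $(\Sigma_N\U^N)_N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem{DGV} D.~A. Dawson, A.~Greven and J.~Vaillancourt. Equilibria and quasi-equilibria for infinite collections of interacting Fleming--Viot processes. \emph{Trans. Amer. Math. Soc.} 347 (1995), no.~7.

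\bibitem{DGP11} A.~Depperschmidt, A.~Greven and P.~Pfaffelhuber. Marked metric measure spaces. \emph{Electron. Commun. Probab.} 16 (2011), 174--188.

\bibitem{DK} P.~Donnelly and T.~G. Kurtz. A countable representation of the Fleming--Viot measure-valued diffusion. \emph{Ann. Probab.} 24 (1996), 698--742.

\bibitem{EK86} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{EK94} S.~N. Ethier and T.~G. Kurtz. Convergence to Fleming--Viot processes in the weak atomic topology. \emph{Stochastic Process. Appl.} 54 (1994), 1--27.

\bibitem{GPW09} A.~Greven, P.~Pfaffelhuber and A.~Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145 (2009), 285--322.

\bibitem{GPW13} A.~Greven, P.~Pfaffelhuber and A.~Winter. Tree-valued resampling dynamics: martingale problems and applications. \emph{Probab. Theory Related Fields} 155 (2013), 789--838.

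\bibitem{Gfam} M.~Grieshammer. Family size decomposition of genealogical trees. arXiv:1903.02782, 2019.

\bibitem{G} M.~Grieshammer. Measure representation of evolving genealogies. arXiv:1907.13506, 2019.

\bibitem{Kin} J.~F.~C. Kingman. The coalescent. \emph{Stochastic Process. Appl.} 13 (1982), 235--248.

\bibitem{KL} S.~Kliem and W.~L\"ohr. Existence of mark functions in marked metric measure spaces. \emph{Electron. J. Probab.} 20 (2015), no.~73.

\bibitem{Loe} W.~L\"ohr. Equivalence of Gromov--Prohorov- and Gromov's $\underline{\square}_\lambda$-metric on the space of metric measure spaces. \emph{Electron. Commun. Probab.} 18 (2013), no.~17.

\end{thebibliography}

\end{document}
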